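\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\kk}{\mathrm{k}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\fl}{\mathfrak{l}}
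\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\rc}{\check{r}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aff}{Aff}

\begin{document}
\title[Integrability of triangular and unipotent Poisson groups]
{Complete Integrability of Triangular and Unipotent Poisson Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D17; Secondary 17B62, 17B63, 37J35, 53D20}

\begin{abstract}
We prove that the Poisson structures defined by a nilpotent solution of the
classical Yang--Baxter equation are completely integrable by regular functions on
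every symplectic leaf. This applies to all triangular Poisson algebraic groups
with Frobenius carrier and to all unipotent Poisson groups. The case of a
commutative unipotent group is the Mishchenko--Fomenko conjecture, proved by
Sadetov. For an arbitrary triangular structure we show that the only obstruction
to integrability by rational functions lies in a torus, and we compute it. As an
application, class functions are shown to be Liouville integrable on every leaf
of the generalized Jordanian Poisson structure on $SL(n)$.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}

Let $G$ be a linear algebraic group over a field $\kk$ of characteristic zero, and
let $r=\sum r^{ij}e_i\otimes e_j\in\g\otimes\g$ be a solution of the classical
Yang--Baxter equation (CYBE). On every affine $G$-variety $X$ it defines the
bracket
\begin{equation}\label{bracket}
\{f,g\}=\tfrac12\sum r^{ij}\big((e_if)(e_jg)-(e_ig)(e_jf)\big),
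\qquad f,g\in\kk[X].
\end{equation}
If $r$ is skew-symmetric (\emph{triangular}), this is always a Poisson bracket.
The solution $(r,-r)$ for the group $G\times G$, acting on $X=G$, gives a Poisson
group structure $\pi_r$ on $G$ whenever $r+r^{21}$ is $G$-invariant. The smallest
subspace $\p\subset\g$ such that a triangular $r$ lies in $\wedge^2\p$ is called
its \emph{carrier}. It is a quasi-Frobenius Lie subalgebra \cite{St}, in general
neither algebraic nor solvable.

Hodges and Yakimov \cite{HY} described the symplectic leaves of all triangular
Poisson Lie groups by symplectic reduction. One of their two motivations was that
leaves of Poisson groups serve as phase spaces of integrable systems. In this
paper we determine when these leaves actually carry integrable systems.

For a Poisson domain $B$ of finite transcendence degree, let $\rk B$ be the
maximal rank of a matrix $(\{f_i,f_j\})$ with $f_i\in B$. The word
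\emph{commutative}, applied to a subalgebra of $B$, will mean Poisson commutative.
The differentials of such a subalgebra span an isotropic subspace, so its
transcendence degree is at most
\[
b(B)=\trdeg B-\tfrac12\rk B.
\]
The subalgebra is \emph{complete} if equality holds. We call $B$, or $\Spec B$,
\emph{completely integrable} if $B$ has a complete commutative subalgebra.

Mishchenko and Fomenko \cite{MF} conjectured that the dual of every finite
dimensional Lie algebra is completely integrable. This was proved by Sadetov
\cite{Sa}, see also \cite{Bo}. Vinberg and Yakimova \cite{VY} extended the theorem
to all irreducible invariant subvarieties, in particular to singular coadjoint
orbits. Duals of Lie algebras are exactly the commutative unipotent Poisson
groups. For noncommutative groups the general results known to us concern the
standard structure on a semisimple group and its close relatives. Integrable
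systems on special leaves were constructed in \cite{HKKR,KZ}, and Reshetikhin
\cite{R} proved the degenerate integrability of class functions on all leaves. Li,
Li and Lu \cite{LLL} used cluster structures to obtain integrable systems on the
linearizations. Triangular structures admit no usable classification, so a uniform
argument is needed for them.

We say that $r$ is \emph{nilpotent} if it acts nilpotently on $V\otimes V$ for
every finite dimensional rational $G$-module $V$. Our main result is the following.

\begin{theorem}\label{main}
Let $r\in\g\otimes\g$ be a nilpotent solution of the CYBE, not necessarily
skew-symmetric. Let $X$ be an affine $G$-variety on which \eqref{bracket} is a
Poisson bracket. Then every irreducible closed Poisson subvariety of $X$ is
completely integrable.
\end{theorem}

Let $r$ be triangular, and let $H\subset G$ be the algebraic hull of its carrier,
i.e.\ the smallest algebraic subgroup whose Lie algebra contains $\p$. We show that
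$r$ is nilpotent exactly when its \emph{toral part} vanishes, meaning that
$r(d\chi,d\psi)=0$ for all characters $\chi,\psi$ of $H$ over $\overline\kk$. This
holds whenever $\p$ is Frobenius.

\begin{corollary}\label{groups}
Let $G$ be a connected Poisson algebraic group of one of the following two kinds:
\begin{enumerate}
\item a triangular Poisson group with zero toral part, for instance one with
Frobenius carrier;
\item a unipotent group with an arbitrary Poisson group structure.
\end{enumerate}
Then $G$ and all its irreducible closed Poisson subvarieties are completely
integrable. If $\kk=\RR$ or $\CC$, then for every symplectic leaf $\Sigma$ of $G$
there are $\frac12\dim\Sigma$ regular functions on $G$ whose restrictions to
$\Sigma$ commute and are independent on a dense open subset.
\end{corollary}

Part (2) is the Mishchenko--Fomenko conjecture with the commutativity of the group
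removed. We use \cite{VY} only for semisimple Lie algebras.

The nilpotency hypothesis cannot be dropped. There is a triangular structure on
$SL(5)$ with a four dimensional leaf on which any two commuting rational functions
are algebraically dependent (Example \ref{example}). For triangular structures we
can measure the failure exactly. Over $\CC$ every triangular $r$ has a canonical
decomposition $r=r_s+r_n$. Here $r_n$ is nilpotent, and $r_s\in\wedge^2\ft$ for a
torus $T\subset H$ which fixes $r$. Call a subtorus $S\subset T$
\emph{coisotropic} if $r_s\in\fs\wedge\ft$.

\begin{theorem}\label{toral}
Let $\kk=\CC$, let $r$ be any triangular $r$-matrix, and let $Y$ be an irreducible
closed $T$-stable Poisson subvariety of an affine $G$-variety. The largest
transcendence degree of a commutative subfield of $\CC(Y)$ is
\[
\max\{\,b(\CC(Y)^S)\mid S\subset T\text{ a coisotropic subtorus}\,\}.
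\]
In particular, $\CC(Y)$ is completely integrable if and only if, for some
coisotropic $S$, the generic $S$-orbits in $Y$ are isotropic submanifolds of
symplectic leaves.
\end{theorem}

In Theorem \ref{class} we show that, for a large class of triangular groups, the
integrable system can be chosen to contain all class functions if rational
integrals are allowed. The class includes every Frobenius parabolic or seaweed
carrier in $\mathfrak{sl}(n)$. We make no claim about the Belavin--Drinfeld
structures, which are neither triangular nor nilpotent.

The proof of Theorem \ref{main} has two steps. First, the product of $Y$ with a
suitable quasi-Frobenius group has a large subalgebra in which the bracket is
linear over a commutative base, and such algebras are integrable. Second, we remove
the auxiliary group by symplectic reduction with respect to a unipotent Lagrangian
subgroup, and we show that integrability survives.

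Several ingredients adapt known ideas. The induction in Proposition \ref{linear}
is Sadetov's, in the form given to it in \cite{Bo,VY}. Limits of commutative
subalgebras were studied in \cite{V,Sh}. Proposition \ref{polar} is an analogue of
Duflo's results on linear forms of unipotent type \cite{Du}, and it uses the
reduction of symplectic Lie algebras by ideals \cite{BC}. Twists by tori and by
nilpotent $r$-matrices appear in \cite{EG}. Lemma \ref{ideal} is in the spirit of
\cite{MR}, and formula \eqref{fusion} is a fusion bracket as in \cite{AKM,LS}.

Section \ref{s2} contains general results on commutative subalgebras. Section
\ref{s3} treats quasi-Frobenius Lie algebras and the second step. Theorem
\ref{main} and Corollary \ref{groups} are proved in Section \ref{s4}, and Theorem
\ref{toral} in Section \ref{s5}. Section \ref{s6} deals with class functions and
the Jordanian structures.

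\section{Commutative subalgebras, linear brackets and reduction}\label{s2}

All varieties are reduced. A commutative subalgebra $C\subset B$ is complete if and
only if $\trdeg(B/C)\le\frac12\rk B$. Since $b(B)$ is the dimension of a maximal
isotropic space of differentials, $b(B')\le b(B)$ for every Poisson subalgebra
$B'$. We also use the following fact. Let $F\subset E$ be finitely generated
extensions of $\kk$. Consider a valuation of $E$ whose residue field $\kappa(E)$
has transcendence degree $\trdeg E-1$. Since
$\trdeg(\kappa(E)/\kappa(F))\le\trdeg(E/F)$, we have
\begin{equation}\label{val}
\trdeg\kappa(F)\ge\trdeg F-1.
\end{equation}

\begin{proposition}\label{linear}
Let $B$ be a Poisson domain generated by a finitely generated subalgebra $B_0$ and
a finitely generated $B_0$-submodule $B_1$. Assume that
\[
\{B_0,B_0\}=0,\qquad \{B_1,B_0\}\subset B_0,\qquad \{B_1,B_1\}\subset B_1.
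\]
Then $B$ is completely integrable.
\end{proposition}

\begin{proof}
We prove the following statement. Let a Poisson domain $B$ contain a finitely
generated commutative subfield $F$. Suppose that $B$ is generated by a finite
dimensional $F$-subspace $M\supset F$ with $\{M,F\}\subset F$ and
$\{M,M\}\subset M$. Then $B$ has a complete commutative subalgebra containing $F$.
The proposition follows by taking $F=\Frac B_0$ and $M=F+FB_1$, and intersecting
the resulting subalgebra with $B$. We use induction on $\dim_FM$.

1.) Suppose that $F$ is not central. Let $M'$ be the centralizer of $F$ in $M$,
and let $B'=F[M']$. Choose a basis $p_1,\dots,p_d$ of $M$ modulo $M'$, and
$x_1,\dots,x_d\in F$ with $\det\{p_i,x_j\}\ne0$. The $x_j$ are central in $B'$, so
$\rk B\ge\rk B'+2d$, while $\trdeg(B/B')\le d$. Hence a complete subalgebra of
$B'$ is complete in $B$.

From now on $F$ is central, so $M$ is a Lie algebra over $F$.

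2.) Suppose that $M$ has an abelian ideal $\fa\supsetneq F$. Put $F'=F(\fa)$. Then
$\dim_{F'}F'M<\dim_FM$, so the induction hypothesis applies to $F'B$. Intersecting
the resulting subalgebra with $B$ does not change its field of fractions.

3.) Otherwise $F$ is the only nonzero abelian ideal. Let $\fn$ be the nilradical
of $M$. Its center is $F$. The intersection of $[\fn,\fn]$ with the second center
of $\fn$ is an abelian ideal, and this forces $[\fn,\fn]\subset F$. Thus
$\fn=V\oplus F$, and the bracket is a symplectic form on $V$.

Assume that $V\ne0$. Every derivation of $\fn$ which kills $F$ is the bracket with
an element of $F[V]_{\le2}$. Let $M'$ be the centralizer of $V$ in the Lie algebra
$M+F[V]_{\le2}$. Then $\dim M'\le\dim M-\dim V$, and $B$ is generated by $V$ and
$B'=F[M']$. Moreover $\rk B\ge\rk B'+\dim V$. So a complete subalgebra of $B'$
and a Lagrangian subspace of $V$ generate a complete subalgebra of $B$.

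4.) If $V=0$, then $M=\fs\oplus F$ with $\fs$ semisimple, and $B$ is the quotient
of $S_F(\fs)$ by a prime Poisson ideal. Such a quotient is completely integrable
over any field $F$ of characteristic zero, by \cite[Theorem 2]{VY}.
\end{proof}

\begin{lemma}\label{limit}
Let $\Gamma=\Ga$ or $\Gm$ act rationally by Poisson automorphisms on a finitely
generated Poisson field $E$. Let $F\subset E$ be a commutative subfield of
transcendence degree $m$.
\begin{enumerate}
\item There is a $\Gamma$-stable commutative subfield $F_\infty\supset
F\cap E^\Gamma$ with $\trdeg F_\infty\ge m$. It is stable under every automorphism
of $E$ which preserves $F$ and commutes with $\Gamma$.
\item If the action is generated by $\{a,\cdot\}$ for some $a\in E$, then
$F^+=F_\infty^\Gamma(a)$ is commutative and $\trdeg F^+\ge m$.
\item In (2), suppose that $\Gamma=\Ga$ acts locally finitely on a subalgebra
$B\ni a$ and that $F=\Frac(F\cap B)$. Then $F^+=\Frac(F^+\cap B)$.
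\end{enumerate}
\end{lemma}

\begin{proof}
The action is given by a Poisson embedding $\sigma\colon E\to E(t)$ with $t$
central. The field $\sigma(F)(t)$ is commutative of transcendence degree $m+1$.
Let $F_\infty\subset E$ be its residue field at $t=\infty$. The residue map is
Poisson, so $F_\infty$ is commutative, and \eqref{val} gives
$\trdeg F_\infty\ge m$. For $\gamma\in\Gamma(\kk)$, consider the automorphism of
$E(t)$ which acts on $E$ by $\gamma$ and translates the variable $t$ by
$\gamma^{-1}$. It fixes $\sigma(E)$, preserves $\kk(t)$ and the valuation, and
induces $\gamma$ on the residue field. Hence $F_\infty$ is $\Gamma$-stable. The
other assertions in (1) are clear.

In (2) there is nothing to prove if $\Gamma$ acts trivially on $F_\infty$.
Otherwise $\trdeg F_\infty^\Gamma\ge m-1$. Moreover $a$ is transcendental over
$F_\infty$, because it does not commute with it.

In (3), $F_\infty$ is generated by the leading coefficients of the polynomials in
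$\sigma(F\cap B)[t]\subset B[t]$. So $F_\infty=\Frac(F_\infty\cap B)$. The action
on $F_\infty\cap B$ is locally unipotent, so every invariant of $F_\infty$ is a
ratio of invariants of $F_\infty\cap B$.
\end{proof}

Let a unipotent group $L$ act on an irreducible Poisson variety $N$. Assume that
the action is generated by a Lie algebra embedding $\fl\subset\OO(N)$. Choose a
basis $a_1,\dots,a_l$ of $\fl$ with $[\fl,a_i]\subset\fl_{i-1}$, where $\fl_i$ is
the span of $a_1,\dots,a_i$, and put $L_i=\exp\fl_i$. Let $N_i$ be the zero scheme
of $\fl_i$. As usual in reduction, $\OO(N_i)^{L_i}$ is a Poisson algebra, whose
bracket is computed using local extensions to $N$.

\begin{proposition}\label{reduction}
Assume that each $N_i$ is integral of codimension $i$. If $\OO(N)$ has a
commutative subalgebra of transcendence degree $m$, then $\OO(N_l)^L$ has one of
transcendence degree at least $m-l$.
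\end{proposition}

\begin{proof}
Let $B=\OO(N_{i-1})^{L_{i-1}}$ and $a=a_i\in B$. The derivation $\{a,\cdot\}$ of
$B$ is locally nilpotent. Suppose that $B$ has a commutative subalgebra of
transcendence degree $n$. Lemma \ref{limit} gives a commutative field $F^+\ni a$
with $\trdeg F^+\ge n$, which is the field of fractions of $C=F^+\cap B$.

The elements of $C$ are $L_i$-invariant, so they restrict to a commutative
subalgebra $\overline C\subset\OO(N_i)^{L_i}$. If $f\in C$ vanishes on $N_i$, then
$f/a\in C$. Therefore $\Frac\overline C$ is the residue field of $F^+$ for the
order of vanishing along $N_i\subset N_{i-1}$. By \eqref{val},
$\trdeg\overline C\ge n-1$. The proposition follows by induction on $i$.
\end{proof}

\section{Quasi-Frobenius Lie algebras and unipotent polarizations}\label{s3}

In this section $r$ is triangular with carrier $\p$, and $H$ is the algebraic hull
of $\p$. Recall that $[\h,\h]=[\p,\p]$. The map
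$\rc(\theta)=(\theta\otimes\mathrm{id})r$ is an isomorphism $\p^*\to\p$, and
$\omega(x,y)=\la\rc^{-1}x,y\ra$ is a nondegenerate 2-cocycle on $\p$. The cocycle
identity can be written as
\begin{equation}\label{cartan}
x\cdot\omega=d\big(\omega(x,\cdot)\big),\qquad\text{where }
d\theta(y,z)=-\theta([y,z]).
\end{equation}
In particular $\rc(\theta)$ annihilates $\omega$ if $\theta$ vanishes on
$[\p,\p]$.

Every module over a closed subgroup of $G$ is a subquotient of a $G$-module. So
the nilpotency of an $r$-matrix does not depend on the ambient group. It is also
preserved by homomorphisms and by extensions of $\kk$.

\begin{lemma}\label{torus}
Let $\kk$ be algebraically closed, and let $S\subset H$ be a torus which fixes
$\omega$. Then the differentials of the characters of $H$ separate the points of
$\fs$.
\end{lemma}

\begin{proof}
Let $S_0$ be the identity component of the common kernel in $S$ of all characters
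of $H$. Then $S_0\subset[H,H]$, so $\fs_0$ lies in a semisimple subalgebra
$\fm\subset\p$. By \eqref{cartan}, $\omega(\fs_0,[\p,\p])=0$. The cocycle identity
also shows that $\fm=[\fm,\fm]$ is orthogonal to its centralizer $\p^{\fm}$. Since
$\p=[\fm,\p]+\p^\fm$, we get $\fs_0=0$.
\end{proof}

\begin{proposition}\label{polar}
A triangular $r$-matrix is nilpotent if and only if its toral part vanishes. In
that case $\p$ has a Lagrangian subalgebra consisting of nilpotent elements of
$\g$.
\end{proposition}

\begin{proof}
Nilpotency implies the vanishing of the toral part, by considering one dimensional
$H$-modules. We prove the other statements by induction on $\dim\p$. Assume that
the toral part vanishes, that $G=H$, and that $\p\ne0$.

Let $\fn=\p\cap\Lie R_u(H)$, where $R_u$ denotes the unipotent radical. Suppose
that $\fn=0$. Then $\p$ is reductive. Its semisimple part is orthogonal to its
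center and carries no nondegenerate 2-cocycle, so $\p$ is abelian. Then the
differentials of characters span $\p^*$ over $\overline\kk$, which gives $r=0$, a
contradiction.

Hence there is a minimal ideal $\fa$ of $\p$ inside $\fn$. It is abelian, and
$A=\exp\fa$ is normal in $H$. The cocycle identity shows that $\q=\fa^\perp$ is a
subalgebra and that $\q\cap\fa$ is an ideal of $\p$. So either $\p=\q\oplus\fa$ or
$\fa\subset\q$. The image $\bar r$ of $r$ in $\wedge^2(\h/\fa)$ has carrier
$\q/(\q\cap\fa)$, with the form induced by $\omega$.

We claim that $\bar r$ has zero toral part. This is clear if $\p=\q\oplus\fa$. So
let $\fa\subset\q$, and work over $\overline\kk$. Let $Q$ be the hull of $\q$ and
let $\chi$ be a character of $Q/A$. Choose $x\in\p$ such that
$\theta=\omega(x,\cdot)$ agrees with $d\chi$ on $\q$. Then $x\in\q$ and
$\bar r(d\chi,d\psi)=d\psi(x)$ for all characters $\psi$ of $Q/A$. So it suffices
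to prove that the semisimple part $x_s$ of $x$ is zero.

Let $S\subset Q$ be the smallest torus with $x_s\in\fs$. Write
$\omega=\omega_0+\omega'$ and $\theta=\theta_0+\theta'$, where $\omega_0,\theta_0$
are $S$-invariant and $\omega',\theta'$ are sums of vectors of nonzero weight.
Then $\theta'|_\q=0$, and $x\cdot\omega'=d\theta'$ by \eqref{cartan}. The element
$x$ acts invertibly on all nonzero weight spaces of $S$. Hence $\omega'=d\eta$ for
some $\eta$ vanishing on $\q$, that is, $\eta=\omega(a,\cdot)$ with $a\in\fa$.
Thus $\omega'=a\cdot\omega$. Also $a\cdot\eta=0$, because $\fa$ is an isotropic
ideal. Therefore $\omega_0=\exp(-a)\omega$, and a conjugate of $S$ fixes $\omega$.
By Lemma \ref{torus}, the characters of $H$ separate the points of $\fs$.

Now let $\varphi$ be a character of $H$, and put $y=\rc(d\varphi)\in\q$. Then $y$
annihilates $\omega$. Since the toral part of $r$ is zero, the differentials of
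all characters of $H$ vanish on $y$. By Lemma \ref{torus}, $y$ is nilpotent. Hence
$d\varphi(x)=\omega(y,x)=-d\chi(y)=0$. It follows that $x_s=0$, which proves the
claim.

By induction $\bar r$ is nilpotent. Every $H$-module has a filtration whose
quotients are $H/A$-modules, so $r$ is nilpotent. Also by induction,
$\q/(\q\cap\fa)$ has a Lagrangian subalgebra of nilpotent elements. Its preimage
$\fl'\subset\q$ consists of nilpotent elements. If $\fa\subset\q$, then $\fl'$ is
Lagrangian in $\p$. Otherwise $\fl'$ acts on the symplectic space $\fa$ by
nilpotent operators preserving the form. By Engel's theorem it preserves a
Lagrangian subspace $\fa'$, and we take $\fl'+\fa'$.
\end{proof}

\begin{corollary}\label{frobenius}
If $\omega=d\xi$ for some $\xi\in\p^*$, then $r$ is nilpotent.
\end{corollary}

\begin{proof}
Let $\theta$ and $\theta'$ vanish on $[\p,\p]$. Then $x=\rc(\theta)$ annihilates
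both $r$ and $\theta'$, so it commutes with $x'=\rc(\theta')$. Hence
$r(\theta,\theta')=\omega(x',x)=-\xi([x',x])=0$.
\end{proof}

The map $x\mapsto(\ad^*_x,\rc^{-1}x)$ is a representation of $\p$ by affine
transformations of $\p^*$. Assume now that it extends to an algebraic action of
$H$. This can always be arranged by taking the hull of $\p$ in
$G\times\Aff(\p^*)$. The orbit map $\B(h)=h\cdot0$ is then a 1-cocycle
$H\to\p^*$ whose differential on $\p$ is $\rc^{-1}$. Put $\B_a=\la\B,a\ra$ for
$a\in\p$.

Let $\LL_x$ and $\R_x$ denote the left and right invariant vector fields. Equip
$H$ with the left invariant Poisson structure defined by $r$, and let $H$ act on
itself by left translations. We have
$(\LL_x\B_a)(h)=\omega(x,\Ad_h^{-1}a)$ for $x\in\p$. As in
\cite[Proposition 2.2]{HY}, this gives
\begin{equation}\label{moment}
\{\B_a,f\}=-\R_af=a\cdot f,\qquad \{\B_a,\B_b\}=\B_{[a,b]}-\omega(a,b).
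\end{equation}
The next proposition allows us to remove a factor $H$ from an integrable system.

\begin{proposition}\label{cancel}
In this setting assume that $r\in\wedge^2\h$ is nilpotent. Let $Y$ be an
irreducible affine Poisson variety, and give $H\times Y$ the product Poisson
structure. Let $B\subset\kk[H\times Y]$ be a finitely generated $H$-stable Poisson
subalgebra which contains all $\B_a$ and restricts onto $\kk[\{e\}\times Y]$. If
$B$ is completely integrable, then so is $Y$.
\end{proposition}

\begin{proof}
Let $K$ be the identity component of the stabilizer of $0\in\p^*$. Then $\B$
induces an \'etale map from $O=H/K$ to $\p^*$. So $\Spec B\times_{\p^*}O$ is
\'etale over $\Spec B$ and inherits a Poisson structure. The natural map $\Phi$
from $H\times Y$ to this fiber product is Poisson and $H$-equivariant. Let $N$ be
the closure of its image. It is an irreducible Poisson variety with
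$B\subset\OO(N)$ and $\dim N=\trdeg B$. By equivariance $N=H\times^KY'$, where
$Y'$ is the closure of $\Phi(K\times Y)$. Put $2l=\dim\p$. Since
$\rk B\le2l+\rk Y$, we have
\begin{equation}\label{count}
b(B)\ge\dim Y'+l-\tfrac12\rk Y.
\end{equation}

Let $\fl\subset\p$ be the Lagrangian subalgebra from Proposition \ref{polar}, and
let $L=\exp\fl$. By \eqref{moment} the functions $\B_a$, $a\in\fl$, form a copy of
$\fl$ which generates the action of $L$ on $N$. Choose a basis of $\fl$ as in
Proposition \ref{reduction}. The zero scheme of $\fl_i$ in $O$ is smooth and
$L$-stable of codimension $i$. For each $i$, delete from $O$ those of its
connected components which do not contain the base point, and delete their
preimages from $N$. The remaining zero schemes $N_i\subset N$ are bundles with
fiber $Y'$ over smooth geometrically connected varieties. They are integral,
because $K$ is connected and the bundles become trivial on $H$.

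By Proposition \ref{reduction} and \eqref{count}, $\OO(N_l)^L$ has a commutative
subalgebra $C$ with $\trdeg C\ge\dim Y'-\frac12\rk Y$. The base of $N_l$ has
dimension $l$, and the $L$-orbit of the base point is open in it. So restriction
embeds $C$ in $\kk[Y']$.

For $h\in K(\kk)$, the map $\Phi_h=\Phi(h,\cdot)$ is a closed embedding
$Y\to Y'$. We claim that $\Phi_h^*C$ is commutative. Extend two elements of $C$
locally to $N$, and pull them back to $H\times Y$. Their bracket vanishes at
$(h,y)$. At this point both functions commute with the $\B_a$, $a\in\fl$. The
latter commute with each other there and have $l$ independent Hamiltonian vectors,
while the Poisson structure of $H$ has rank $2l$. Hence the contribution of $H$ to
the bracket vanishes, and the claim follows.

Finally, a transcendence basis of $C$ defines a map on $Y'$ whose fibers have
dimension at most $\frac12\rk Y$ on a dense open set. Since $K(\kk)$ is dense in
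$K$, this set meets $\Phi_h(Y)$ for some $h\in K(\kk)$. Then $\Phi_h^*C$ is
complete.
\end{proof}

\section{Integrable systems from nilpotent $r$-matrices}\label{s4}

Let $r\in\g\otimes\g$ be a nilpotent solution of the CYBE. Every solution comes
from a Manin triple $\fd=\ff_+\oplus\ff_-$, see \cite[Section 5]{EK}. More
precisely, there is a homomorphism $\rho\colon\fd\to\g$, injective on $\ff_+$ and
on $\ff_-$, which maps the canonical element of $\ff_+\otimes\ff_-$ to $r$. We may
replace $G$ by the algebraic hull of $\rho(\fd)$. Put $\overline G=G/R_u(G)$.

Let $\la\,,\ra$ be the invariant form on $\fd$, and let $R$ be the skew-symmetric
operator equal to $\pm1$ on $\ff_\pm$. After rescaling, the bracket
\eqref{bracket} becomes
\begin{equation}\label{Rbracket}
\{f,g\}=-\la R\nabla f,\nabla g\ra,\qquad\text{where }
\la\nabla f,x\ra=x\cdot f\text{ for }x\in\fd.
\end{equation}

\begin{lemma}\label{ideal}
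There is an isotropic ideal $\ii\subset\fd$ such that $\fu=\ii^\perp$ satisfies
\[
[\fu,\fu]\subset\ii,\qquad[\fu,\ii]=0,\qquad\rho(\fu)\subset\Lie R_u(G).
\]
\end{lemma}

\begin{proof}
We first show, over $\overline\kk$, that the invariant tensor $r+r^{21}$ maps to
zero in $S^2\Lie\overline G$. Its component in the center vanishes by the
nilpotency of $r$ on one dimensional modules. Suppose that its component in some
simple factor is $c\ne0$ times the Casimir tensor. By the Belavin--Drinfeld
classification \cite{BD}, the image of $r$ in that factor lies in
$\ft\otimes\ft+\fn_+\otimes\fn_-+\fn_-\otimes\fn_+$ for a suitable triangular
decomposition. So $r$ acts on the square of a highest weight vector of weight
$\mu\ne0$ by the scalar $c(\mu,\mu)/2\neq0$. This is impossible.

It follows that the ideal $\fn=\rho^{-1}(\Lie R_u(G))$ contains $\fn^\perp$. Let
$\ii$ be a maximal isotropic ideal containing $\fn^\perp$. Then $\fu\subset\fn$,
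and $[\fu,\ii]=0$ by the invariance of the form. The $\fd$-module $\fu/\ii$ has no
nonzero isotropic submodules, so it is semisimple. Hence $\fu/\ii$ is a reductive
Lie algebra, and the form is nondegenerate on its semisimple part. That part lifts
to an ideal $\fs$ of $\fd$, because semisimple Lie algebras have only trivial
central extensions. Thus $\fd=\fs\times\fs^\perp$.

Since $\rho(\fs)$ is nilpotent, $\rho(\fs)=0$, and so $\ff_+\cap\fs=0$. Taking
orthogonal complements, we see that $\ff_+$ projects onto $\fs$. The ideal
$\ff_+\cap\fu$ of $\ff_+$ is nilpotent, so it projects to zero. Therefore
$\fs\subset(\ff_+\cap\fu)^\perp\cap\fu=(\ff_+\cap\fu)+\ii$. The right side is
isotropic, so $\fs=0$.
\end{proof}

Put $\fc_\pm=\ff_\pm+\fu$ and $\fc=\fc_+\cap\fc_-$. Since $\fu^*=\fd/\ii$, the
form
\[
\lambda(s,t)=\la Rs,t\ra,\qquad s,t\in\fu,
\]
is an element of $\wedge^2(\fd/\ii)$. For $x,y,z\in\fd$, the cyclic sum of
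$\la[Rx,Ry],z\ra$ equals $-\la[x,y],z\ra$, and this vanishes on $\fu$. Hence
$\lambda$ \emph{is a triangular $r$-matrix}. Its carrier $\p=(R\fu+\ii)/\ii$ lies
in $\fc/\ii$, because $Rs+s\in\ff_+$ and $Rs-s\in\ff_-$.

Let $U$ be the unipotent group with Lie algebra $\fu$. Consider a regular function
$f$ on a $U$-variety. We say that $f$ has degree $\le0$ if it is invariant. For
$n=1,2$, we say that $f$ has degree $\le n$ if $\fu f$ has degree $\le n-1$ and
$\ii f$ has degree $\le n-2$. Functions of negative degree are zero.

The coordinate ring of any homogeneous space $U/U'$ is generated by functions of
degree $\le2$. To see this, choose a complement $\fm_1$ to $\fu'+\ii$ in $\fu$ and
a complement $\fm_2$ to $\fu'\cap\ii$ in $\ii$. Write
$\exp z\in\exp(m_1+m_2)U'$ with $m_j\in\fm_j$. Then $m_1$ is linear in $z$ modulo
$\ii$. The component $m_2$ is the sum of a linear function of $z$ and a quadratic
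function of $z$ modulo $\ii$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y\subset X$ be an irreducible closed Poisson subvariety. We may assume that
$X=\overline{GY}$.

\emph{Step 1: the choice of generators.} Let $F=\kk(X)^U=\Frac\kk[X]^U$. The
affine $F$-variety $\Spec(F\cdot\kk[X])$ has a dense $U$-orbit. Since $U$ is
unipotent, this variety is homogeneous and has an $F$-point. By the preceding
paragraph, $\kk(X)$ is generated by regular functions of degree $\le2$. These
functions form a $G$-submodule, so we can choose a finite dimensional submodule
$V$ of it which generates $\kk(X)$. The map $X\to\Spec\kk[V]$ is equivariant and
birational. So it is an open embedding on a $G$-stable dense open set, and this
set meets $Y$. Therefore we may assume that $\kk[X]=\kk[V]$.

\emph{Step 2: a filtered algebra.} Let $Z_\pm=U/\exp(\fu\cap\ff_\pm)$, with base
points $o$. The Lie algebra $\fc_\pm$ acts on $Z_\pm$, with $\fu$ acting by left
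translations and $\ff_\pm$ by conjugation. The subalgebra $\ff_\pm$ fixes $o$, and
$\ii\cap\ff_\pm$ acts trivially. Let $V_\pm\subset\kk[Z_\pm]$ be the finite
dimensional $\fc_\pm$-module of functions of degree $\le2$. Put
\[
Z=Z_+\times X\times Z_-.
\]
Filter $\kk[Z]$ by the total degree in the generators $V_+,V,V_-$. Each term of
the filtration is a finitely generated module over $\kk[Z]_{\le0}=\kk[V^U]$. The
action of $\fc_+\oplus\fd\oplus\fc_-$ preserves the filtration. The three copies
of $\fu$ lower degrees by $1$, and the three copies of $\ii$ lower them by $2$.

Let $\A=\kk[Z]^\ii$ be the algebra of invariants for the diagonal action, with the
induced filtration. Since $\ff_+\cap\ff_-=0$, no nonzero element of $\ii$ acts
trivially on $Z_+\times Z_-$. So for a basis $i_\alpha$ of $\ii$ there are
$c_\beta\in V_++V_-$, vanishing at $(o,o)$, with
$i_\alpha c_\beta=\delta_{\alpha\beta}$. For $f\in V$ we have
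$f-\sum c_\alpha(i_\alpha f)\in\A_{\le2}$. Hence the restriction of $\A_{\le2}$ to
$\{o\}\times X\times\{o\}$ contains $V$.

\emph{Step 3: a bracket of degree $-2$.} A function $f\in\A$ has three partial
gradients $\xi_1,\xi_2,\xi_3\in\kk[Z]\otimes\fd$. They are defined as in
\eqref{Rbracket} by the actions of $\fc_+$, $\fd$, $\fc_-$ on the three factors.
The gradient $\xi_1$ is determined modulo $\fc_+^\perp=\ii\cap\ff_+$. It takes
values in $\fc_+$, because $\ii\cap\ff_+$ acts trivially on $Z_+$. The same holds
for $\xi_3$ with the opposite sign. Since $f$ is $\ii$-invariant,
$s=\xi_1+\xi_2+\xi_3$ takes values in $\fu$. Let $g\in\A$ have gradients $\eta_j$
with sum $t$, and put
\begin{equation}\label{fusion}
\psi(f,g)=\sum_{i<j}\big(\la\xi_i,\eta_j\ra-\la\eta_i,\xi_j\ra\big).
\end{equation}
Adding $z\in\ii\cap\ff_+$ to $\xi_1$ changes this by $\la z,t-\eta_1\ra=0$, and
similarly for $\xi_3$. So $\psi$ is well defined. It is invariant under the
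diagonal action of $\fc$, because the form on $\fd$ is invariant. In particular it
takes values in $\A$.

If $f\in\A_{\le m}$, the gradients can be chosen so that $\la\xi_j,x\ra$ has
degree at most $m$, $m-1$, $m-2$ for $x$ in $\fd$, $\fu$, $\ii$ respectively. The
Casimir tensor of $\fd$ lies in $\ii\otimes\fd+\fu\otimes\fu+\fd\otimes\ii$.
Therefore
\begin{equation}\label{degree}
\psi(\A_{\le m},\A_{\le n})\subset\A_{\le m+n-2}.
\end{equation}
At a point $(o,y,o)$ we have $\xi_1,\eta_1\in\ff_+$ and $\xi_3,\eta_3\in\ff_-$.
Thus $Rs=\xi_1+R\xi_2-\xi_3$ there. Expanding $\la Rs,t\ra$ and using the skew
symmetry of $R$, we obtain
\begin{equation}\label{split}
\psi(f,g)=\lambda(s,t)-\la R\xi_2,\eta_2\ra\qquad\text{at }(o,y,o).
\end{equation}

\emph{Step 4: the auxiliary group.} Let $Q$ be the algebraic hull of $\fc$ in
$GL(V_+)\times G\times GL(V_-)$. It acts on $Z$, and the image $I$ of $\exp\ii$ is
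a normal unipotent subgroup. Let $H$ be the algebraic hull of $\p$ in
$(Q/I)\times\Aff(\p^*)$, where $\p$ acts on $\p^*$ by the affine representation
attached to $\lambda$. Then $H$ acts on $\A$ and preserves $\psi$ and the
filtration.

We check that $\lambda\in\wedge^2\h$ is nilpotent. As an $\ff_\pm$-module, $\fd$
is an extension of $\ff_\pm^*$ by $\ff_\pm\subset\g$, and $V_\pm$ is a subquotient
of $S(\fd)$. The ideal $\fu$ acts nilpotently on $\fd$, on $V_\pm$ and on all
$G$-modules. So every composition factor of the $\fc_\pm$-modules $\fd$ and
$V_\pm$ occurs in a $\overline G$-module. Since $\p^*$ is a subquotient of $\fd$,
the kernel of $H\to\overline G$ is unipotent. Thus all characters of $H$ factor
through its image in $\overline G$. There $\lambda$ has the same image as a
multiple of $r$, which is nilpotent. So the toral part of $\lambda$ vanishes, and
Proposition \ref{polar} applies.

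\emph{Step 5: the conclusion.} Give $H$ the left invariant Poisson structure
defined by $\lambda$, and define an $H$-equivariant homomorphism
\[
\phi\colon\A\to\kk[H\times Y],\qquad(\phi f)(h,y)=(h^{-1}f)(o,y,o).
\]
At $h=e$ the derivative of $\phi f$ along $x\in\p$ is $-\la s,x\ra$. So
\eqref{Rbracket} and \eqref{split} give $\{\phi f,\phi g\}=\phi\,\psi(f,g)$ along
$\{e\}\times Y$. By equivariance this identity holds everywhere. Put
\[
B_0=\phi(\A_{\le0}),\qquad B_1=\phi(\A_{\le2})+\sum_{a\in\p}B_0\B_a,
\]
and let $B$ be the algebra they generate. By \eqref{degree} and \eqref{moment},
$B$ is a Poisson algebra satisfying the hypotheses of Proposition \ref{linear}. It
is therefore completely integrable. It is also $H$-stable, and by Step 2 it
restricts onto $\kk[\{e\}\times Y]$. Proposition \ref{cancel} now shows that $Y$
is completely integrable.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
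If $r$ is nilpotent, so is $(r,-r)$, since its two summands commute. Hence case
(1) follows from Theorem \ref{main}, Proposition \ref{polar} and Corollary
\ref{frobenius}.

In case (2), let $\fd=\g\oplus\g^*$ be the Drinfeld double. The elements of $\g$
are ad-nilpotent in $\fd$. By Hochschild's theorem \cite{Ho}, $\fd$ has a faithful
finite dimensional representation in which all ad-nilpotent elements act
nilpotently. Let $D$ be the algebraic hull of $\fd$ in this representation. Then
$G$ is a closed subgroup of $D$. Up to a scalar factor in the bracket, it is a
Poisson subgroup of $(D,\pi_r)$, where $r\in\g\otimes\g^*$ is the canonical
element. Since $\g$ acts by strictly triangular matrices on every $D$-module, $r$
is nilpotent. So Theorem \ref{main} applies with $X=D$.

Finally, the Zariski closure $Y$ of a leaf $\Sigma$ is an irreducible Poisson
subvariety with $\rk Y=\dim\Sigma$. On a dense open subset of $Y$, the
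differentials of a complete subalgebra span a maximal isotropic subspace of the
cotangent space. Such a subspace restricts to a Lagrangian subspace of
$T^*_y\Sigma$, and the open subset meets $\Sigma$ in a dense set.
\end{proof}

\section{Triangular Poisson structures with a toral part}\label{s5}

In this section $\kk=\CC$ and $r$ is an arbitrary triangular $r$-matrix. We keep
the notation of Section \ref{s3}.

Let $\chi$ range over the characters of $H$. The elements $\rc(d\chi)$ annihilate
$r$ and commute with each other, as in the proof of Corollary \ref{frobenius}. Let
$T\subset H$ be the smallest torus whose Lie algebra contains their semisimple
parts. Then $T$ fixes $r$. Let $T_H$ be the largest torus quotient of $H$. By
Lemma \ref{torus}, $\ft$ embeds in $\Lie T_H$, and by construction its image
contains the carrier of the image of $r$. So the image of $r$ in
$\wedge^2\Lie T_H$ lifts to a unique $r_s\in\wedge^2\ft$.

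The difference $r_n=r-r_s$ is $T$-invariant, and it satisfies the CYBE because
$\ft$ annihilates both $r$ and $r_s$. The hull $H_n$ of its carrier is normalized
by $T$, and $H=H_nT$. Hence every character of $H_n$ extends to $H$. So $r_n$ has
zero toral part and is nilpotent. We write $\{\,,\}_n$ for its bracket. If $f$ and
$g$ are $T$-eigenfunctions with weights $\mu$ and $\nu$, then
\begin{equation}\label{twist}
\{f,g\}=\{f,g\}_n+r_s(\mu,\nu)fg.
\end{equation}

\begin{lemma}\label{nolog}
Let $r$ be a nilpotent triangular $r$-matrix, and let $Y$ be an irreducible closed
Poisson subvariety of an affine $G$-variety $X$. Let $E$ be a finite extension of
$\CC(Y)$. If $f,g\in E^\times$ and $\{f,g\}=cfg$ with $c\in\CC$, then $c=0$.
\end{lemma}

\begin{proof}
We use induction on $\dim\p$, the case $\p=0$ being trivial. Assume that $G=H$,
and take $A=\exp\fa$ and $\bar r$ as in the proof of Proposition \ref{polar}. Let
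$V$ be a finite dimensional $H$-submodule generating $\CC[X]$. Let $V_i\subset V$
be the submodule killed by $\fa^{i+1}$. Let $\widetilde B\subset\CC[X][\hbar]$ be
generated by $\hbar$ and all $\hbar^iV_i$. Then $A$ acts trivially on
$\widetilde B/(\hbar)$. So the corresponding reduced variety $X_0$ is an affine
$H/A$-variety, with the bracket defined by $\bar r$.

The image $B$ of $\widetilde B$ in $\CC[Y][\hbar]$ is a Poisson domain in which
$\hbar$ is central and not invertible. A minimal prime over $\hbar B$ defines an
irreducible Poisson subvariety $Y_0\subset X_0$. Normalizing $B$ in $E(\hbar)$, we
obtain a discrete valuation $v$ of $E(\hbar)$ centered at this prime, whose
residue field $\kappa$ is finite over $\CC(Y_0)$.

Let $z_1,\dots,z_d\in B$ lift a transcendence basis of $\kappa$. The module of
logarithmic differentials of the valuation ring $\OO_v$ has the basis
$d\hbar/\hbar,dz_1,\dots,dz_d$. Since $\hbar$ is central and $\{z_i,z_j\}\in B$,
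we get $\{x,y\}\in xy\,\OO_v$ for all nonzero $x,y\in E(\hbar)$. So the bracket
descends to $\kappa$, where it extends the bracket of $\CC(Y_0)$. Put
$e=v(\hbar)$. The residues of $f^e\hbar^{-v(f)}$ and $g^e\hbar^{-v(g)}$ are
nonzero, and they satisfy the given relation with the constant $e^2c$. By
induction $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{toral}]
Put $E=\CC(Y)$. Since $Y$ is $T$-stable, it is a Poisson subvariety for $r_n$ as
well.

Let $F\subset E$ be a commutative subfield. Apply Lemma \ref{limit}(1)
successively to a basis of cocharacters of $T$. This makes $F$ stable under $T$
without lowering its transcendence degree. A field with a rational action of a
torus is generated by eigenfunctions. By \eqref{twist} and Lemma \ref{nolog} for
$r_n$, the form $r_s$ vanishes on the weights of the eigenfunctions in $F$. Hence
the identity component $S$ of the kernel of $T$ on $F$ is coisotropic. Since
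$F\subset E^S$, we get $\trdeg F\le b(E^S)$.

Conversely, let $S$ be coisotropic, with a basis of cocharacters $s_1,\dots,s_d$.
By \eqref{twist}, the brackets of $r$ and $r_n$ agree on $E^S$. Let $H\times\Ga^d$
act on $Y\times\CC^d\subset X\times\CC^d$ through its action on the ambient
variety, with $\Ga^d$ translating the coordinates $a_1,\dots,a_d$ of $\CC^d$. The
tensor
\[
r'=r_n+\sum\big(\partial_{a_i}\otimes s_i-s_i\otimes\partial_{a_i}\big)
\]
satisfies the CYBE, since $S$ fixes $r_n$. It is nilpotent, since its image modulo
the normal unipotent subgroup $\Ga^d$ is $r_n$. The subvariety $Y\times\CC^d$ is
Poisson for $r'$. On its function field $E'=E(a_1,\dots,a_d)$, the Hamiltonian
$a_i$ generates the cocharacter $s_i$.

By Theorem \ref{main}, $E'$ has a complete commutative subfield. After $d$
applications of Lemma \ref{limit}(2) we may assume that this subfield contains all
the $a_i$. It then lies in their centralizer $E^S(a_1,\dots,a_d)$. Its
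transcendence degree is
\[
b(E')\ge b\big(E^S(a_1,\dots,a_d)\big)=b(E^S)+d.
\]
Now pass successively to the residue fields at $a_d=0,\dots,a_1=0$. By
\eqref{val}, we obtain a commutative subfield of $E^S$ of transcendence degree at
least $b(E^S)$. This proves the formula.

For the last statement, let $y\in Y$ be generic. The equality $b(E^S)=b(E)$ holds
exactly when the annihilator of $\fs\cdot y$ contains a maximal isotropic subspace
of $T_y^*Y$. These subspaces are the annihilators of the Lagrangian subspaces of
the tangent space to the leaf through $y$.
\end{proof}

\begin{example}\label{example}
Let $G=SL(5)$, let $T$ be a maximal torus, and let $w$ be a Coxeter element. Take
$r\in\wedge^2\ft$ outside a countable union of proper subvarieties. The coset
$Y=T\dot w$ is a Poisson subvariety of $(G,\pi_r)$. Identify it with $T$. Its
Poisson structure is then the invariant bivector $w^{-1}(r)-r$.

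Let $e_j\in\ft$, $1\le j\le4$, be eigenvectors of $w$ with eigenvalues $\zeta^j$,
where $\zeta$ is a primitive fifth root of unity. The nondegenerate bivector
$e_1\wedge e_2+e_3\wedge e_4$ lies in the image of $w^{-1}-1$. So $Y$ is a four
dimensional symplectic leaf. By the choice of $r$, two characters $\chi,\psi$ of
$T$ commute only if $d\chi\wedge d\psi$ is $w$-invariant. This forces
$d\chi\wedge d\psi=0$, because $w$ acts irreducibly on the rational span of the
weight lattice. By Lemma \ref{limit}(1), every commutative subfield of $\CC(Y)$
therefore has transcendence degree at most one.
\end{example}

\section{Class functions and Jordanian Poisson structures}\label{s6}

On a triangular Poisson group the class functions commute. Their flows are the
characteristic systems of \cite{STS,R}. In general there are far too few of them
to form an integrable system. Let $\kk=\RR$ or $\CC$.

\begin{theorem}\label{class}
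Let $r$ be a nilpotent triangular $r$-matrix whose carrier is the Lie algebra of a
connected algebraic subgroup $P\subset G$. Assume that $\rc^{-1}$ integrates to an
algebraic cocycle $\B\colon P\to\p^*$, and that the subgroup $\B^{-1}(0)$ is
central in $G$. Then for every irreducible closed Poisson subvariety $Y$ of
$(G,\pi_r)$, the field $\kk(Y)$ has a complete commutative subfield containing the
restrictions of all $\Ad P$-invariant regular functions on $G$. In particular,
class functions are Liouville integrable, with rational integrals, on every
symplectic leaf.
\end{theorem}

\begin{proof}
Let $f$ be $\Ad P$-invariant. Define $\theta(g)\in\p^*$ by
$\la\theta(g),a\ra=(\LL_af)(g)=(\R_af)(g)$. The Hamiltonian vector field of $f$ at
$g$ is $\LL_x-\R_x$ with $x=\rc(\theta(g))$. In particular, $\Ad P$-invariant
functions commute with each other.

For small $t$, define $p(t)\in P$ near $e$ by $\B(p(t))=t\,\theta(g)$.
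Differentiating and using the cocycle identity gives
\[
\rc^{-1}(p^{-1}\dot p)=\Ad^*_{p^{-1}}\theta(g)=\theta(p^{-1}gp).
\]
So $p(t)^{-1}gp(t)$ is the Hamiltonian trajectory through $g$. This is the
triangular form of the factorization method \cite{STS}.

The cocycle $\B$ is an orbit map, so it induces an open embedding
$P/\B^{-1}(0)\to\p^*$. Since $\B^{-1}(0)$ is central, the trajectory is a rational
function of $(t,g)$, regular along $t=0$. Thus $\{f,\cdot\}$ generates a rational
action of $\Ga$ on $\kk(Y)$.

The restrictions of the $\Ad P$-invariant functions generate a subfield of
$\kk(Y)$, and finitely many of them, say $f_1,\dots,f_n$, already generate it.
Start with the complete subfield given by Theorem \ref{main}, and apply Lemma
\ref{limit}(2) to $f_1,\dots,f_n$ in turn. Each step keeps the functions adjoined
earlier, since they commute with the new one.
\end{proof}

The hypotheses hold whenever $P$ is unipotent, because $\B$ is then an isomorphism
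of varieties. They also hold for $G=SL(n)$ whenever $\p$ is Frobenius and
$M=\p\oplus\kk1$ is an associative algebra of matrices. Indeed, write
$\omega=d\xi$, and extend $\xi$ to $M$ by $\xi(1)=0$. Then
$\B(p)=\Ad_p^*\xi-\xi$. So $\B^{-1}(0)$ is contained in
\[
\{a\in M\mid\xi(ab)=\xi(ba)\text{ for all }b\in M\}=\kk1.
\]
This covers all Frobenius parabolic and seaweed subalgebras of $\mathfrak{sl}(n)$.

The basic example is the generalized Jordanian structure of Gerstenhaber and
Giaquinto \cite{GG}, studied in \cite[Section 4]{HY}. Its carrier is the Lie
algebra of the stabilizer $P$ of a hyperplane, and it is Frobenius. By
\cite[Corollary 3.4]{HY}, the Poisson subgroup $P$ contains an open symplectic
leaf, of dimension $n(n-1)$. On this leaf the class functions of $SL(n)$ give
$n-1$ independent integrals, and Theorem \ref{class} provides the remaining
$(n-1)(n-2)/2$. The theorem completes the class functions in the same way on every
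other leaf of $SL(n)$. By Corollary \ref{groups}, each of these leaves also
carries an integrable system given by polynomials in the matrix entries.

\end{document}
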